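# A short convexity proof of the Littlewood–Paley inequalities for Heckman–Opdam expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langen and Rösler proved $L^p$ bounds for the Littlewood–Paley $g$-functions in the compact Heckman–Opdam setting. We prove their theorem in full by applying one convexity lemma to three functions. The first function gives positivity of the Poisson semigroup, the second gives the range $1<p\le2$, and the third gives the range $p>2$ with an explicit constant. The proof does not use the heat semigroup, Riesz transforms, interpolation, or Stein's Littlewood–Paley theorem for semigroups. Only two standard algebraic facts about Cherednik operators are quoted.

## 1. The theorem

### Setting

Let $R$ be a crystallographic root system, not necessarily reduced, spanning an $n$-dimensional Euclidean space $\mathfrak a$. Let $R_+$ be a positive system, $W$ the Weyl group, $Q^\vee$ the coroot lattice and $\Lambda$ the weight lattice. Fix a $W$-invariant multiplicity $k\ge0$, and put
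$$\rho=\tfrac12\sum_\alpha k_\alpha\alpha,\qquad \gamma=\sum_\alpha k_\alpha,\qquad \delta(x)=\prod_\alpha\Big|2\sin\frac{\langle\alpha,x\rangle}2\Big|^{2k_\alpha}.$$
Here and below, $\alpha$ runs over $R_+$.

On the torus $\mathbb T=\mathfrak a/2\pi Q^\vee$, with normalized Haar measure $dx$, let $d\mu=\delta\,dx$. All $L^p$ norms refer to $\mu$, and $p'=p/(p-1)$. Let $\mathcal T$ be the span of the characters $e^{i\langle\nu,x\rangle}$, $\nu\in\Lambda$. Formulas with singular coefficients are meant off the walls $\langle\alpha,x\rangle\in2\pi\mathbb Z$, which form a null set.

Write $s_\alpha f(x)=f(s_\alpha x)$, where $s_\alpha$ is the reflection in $\alpha^\perp$, and set
$$d_\alpha f=\frac{f-s_\alpha f}{1-e^{-i\langle\alpha,x\rangle}},\qquad \widetilde D_\xi=\partial_\xi+i\sum_\alpha k_\alpha\langle\alpha,\xi\rangle d_\alpha .$$
A finite geometric sum shows that $d_\alpha\mathcal T\subset\mathcal T$. The Cherednik operators are $D_\xi=\widetilde D_\xi-i\langle\rho,\xi\rangle$. The Heckman–Opdam Laplacian is $L=\sum_jD_{\xi_j}^2+|\rho|^2$, where $(\xi_j)$ is an orthonormal basis of $\mathfrak a$.

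We quote two facts, transferred to the torus by the substitution $x\mapsto ix$.

**(F1)** (Opdam [Op, §2]; see also [HO, §8.3].) The normalized non-symmetric Heckman–Opdam polynomials $(e_\lambda)_{\lambda\in\Lambda}$ form a basis of $\mathcal T$ that is orthonormal in $L^2(\mu)$. The frequencies $\nu$ of $e_\lambda$ satisfy $|\nu|\le|\lambda|$. Moreover $D_\xi e_\lambda=i\langle\tilde\lambda,\xi\rangle e_\lambda$ with $\tilde\lambda\in W(\lambda_++\rho)$, where $\lambda_+$ is the dominant element of $W\lambda$.

Consequently $e_0$ is constant, and $Le_\lambda=-\theta_\lambda e_\lambda$ with $\theta_\lambda=|\lambda|^2+2\langle\lambda_+,\rho\rangle\ge|\lambda|^2$.

**(F2)** (Schapira [Sch, Appendix].) The Laplacian has the explicit form
$$L=\Delta+\sum_\alpha k_\alpha\cot\frac{\langle\alpha,x\rangle}2\,\partial_\alpha-2\sum_\alpha c_\alpha\,(1-s_\alpha),\qquad c_\alpha(x)=\frac{k_\alpha|\alpha|^2}{8\sin^2(\langle\alpha,x\rangle/2)} .$$

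The Poisson integral of $f\in L^1(\mu)$ is, as in [LR, (4.1)],
$$u_f(x,t)=P_tf(x)=\sum_\lambda e^{-t\sqrt{\theta_\lambda}}\langle f,e_\lambda\rangle_\mu\,e_\lambda(x).\tag{1}$$
Lemma 1 below shows that it is smooth for $t>0$. It satisfies $\Delta_ku_f=0$, where $\Delta_k=L+\partial_t^2$. The operators $P_t$ are symmetric, fix constants and preserve $\mu$-integrals. By (F2), $L$ commutes with $W$ and with complex conjugation, and hence so does $P_t$.

Let $\nabla=(\nabla_x,\partial_t)$ and $\widetilde\nabla_k=(\widetilde D_{\xi_1},\dots,\widetilde D_{\xi_n},\partial_t)$. For $X\in\{\partial_t,\partial_\xi,d_\alpha,\widetilde D_\xi,\nabla,\widetilde\nabla_k\}$ define
$$g_X(f)=\Big(\int_0^\infty t\,|Xu_f|^2\,dt\Big)^{1/2}.$$
Define also
$$g_0(f)=\max_{\alpha:\,k_\alpha>0}g_{d_\alpha}(f),\qquad g_{\Delta_k}(f)=\Big(\int_0^\infty t\,|\Delta_k(u_f^2)|\,dt\Big)^{1/2},$$
with $g_0=0$ if $k=0$.

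**Theorem** (Langen–Rösler [LR, Theorem 5.2]). *Let $|\xi|\le1$. There is a constant $A_{\bullet,p}$ such that $\|g_\bullet(f)\|_p\le A_{\bullet,p}\|f\|_p$ for all complex $f\in L^p(\mu)$, in each of the following cases:*

1. *$1<p\le2$ and $\bullet\in\{0,\partial_\xi,\nabla,\Delta_k\}$;*
2. *$1<p<\infty$ and $\bullet\in\{\widetilde D_\xi,\widetilde\nabla_k\}$.*

### Previous work

The proof in [LR] is the only one I know. Its part (1) adapts Stein's argument [St, Ch. II], with ideas from the rational Dunkl setting [So, LZL]. Its part (2) is indirect and needs both directions of Stein's general theorem on $g_{\partial_t}$ for symmetric diffusion semigroups [St, Ch. IV]. The lower bound gives the Riesz transforms for $p\le2$. Duality extends them to $p>2$, and the upper bound then gives the $g$-functions.

Stein's general theorem is itself a substantial result, proved with martingale inequalities and complex interpolation. A recent sharp form is in [LaLL].

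### What is new

The main new step is a direct proof for $p>2$. It rests on the function
$$B(z,y)=\max_{\sigma\ge0}\Big(\sigma z^2+\frac{\sigma^{q-1}y}{q-1}-\frac{\sigma^q}q\Big),\qquad q=\frac p{p-2},\tag{2}$$
whose Hessian is an explicit sum of two squares. The lemma to which we apply it also replaces most of the other steps of [LR].

| Step | In [LR] | Here |
|---|---|---|
| Convergence of (1) | Sahi's positivity theorem; norm and evaluation formulas | Cauchy–Schwarz and Parseval |
| Positivity of $P_t$ | Heat semigroup; generation theorem; maximum principle on the walls; subordination | Lemma 2 with $\max(-z,0)^3$ |
| Reflection terms | Splitting of $\Delta_k(u^p)$; exhaustion of the alcove | Included in Lemma 2 |
| $p>2$ | Stein's two-sided theorem; Riesz transforms; part (1) | Lemma 2 with the function (2) |

For $p\le2$ we keep Stein's idea of combining $z^p$ with a maximal function, taken over $W$-orbits as in [LR].

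Lemma 2 belongs to the family of Hardy–Stein identities and Bellman-function flow arguments; compare [BBL, CD, KR, LLL]. Proposition 5 is the dual form of an inequality of Meyer type [Me], usually proved with martingales. Its constant matches Wang's constant for the conditional square function [Wa]. Kovač and Škreb [KS] prove a related trilinear estimate with a piecewise defined Bellman function. None of these results is used below.

## 2. Reductions

**Lemma 1.** *Every derivative of $e_\lambda$ is bounded on $\mathbb T$ by a polynomial in $|\lambda|$. Hence, for $t>0$, the series (1) may be differentiated termwise, and $u_f(x,t)$ and its derivatives depend continuously on $f\in L^1(\mu)$.*

*Proof.* Choose $0<\varepsilon\le1$ so small that $\delta^{-\varepsilon}$ is integrable. The Cauchy–Schwarz and Jensen inequalities give
$$\int|e_\lambda|^\varepsilon dx\le\Big(\int|e_\lambda|^2\delta\,dx\Big)^{\varepsilon/2}\Big(\int\delta^{-\varepsilon}dx\Big)^{1/2}=:C,$$
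and $C$ does not depend on $\lambda$. The polynomial $e_\lambda$ has $N=O((1+|\lambda|)^n)$ frequencies. By Cauchy–Schwarz and Parseval,
$$\|e_\lambda\|_\infty^2\le N\int|e_\lambda|^2dx\le CN\|e_\lambda\|_\infty^{2-\varepsilon}.$$
So $e_\lambda$, and therefore each of its Fourier coefficients, is bounded by $(CN)^{1/\varepsilon}$. A derivative of order $j$ is then bounded by $N|\lambda|^j(CN)^{1/\varepsilon}$. The second assertion follows from $\sqrt{\theta_\lambda}\ge|\lambda|$. ∎

A single square function dominates all those in the theorem. For $u=u_f$ put
$$\Gamma(u)=|\nabla u|^2+\sum_\alpha c_\alpha|u-s_\alpha u|^2=|\nabla u|^2+\tfrac12\sum_\alpha k_\alpha|\alpha|^2|d_\alpha u|^2,$$
$$Gf=\Big(\int_0^\infty t\,\Gamma(u)\,dt\Big)^{1/2}.$$
By (F2) and $\Delta_ku=0$,
$$|\Delta_k(u^2)|=2\Big|(\partial_tu)^2+\sum_j(\partial_{\xi_j}u)^2+\sum_\alpha c_\alpha(u-s_\alpha u)^2\Big|\le2\Gamma(u).$$
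By Cauchy–Schwarz,
$$|\widetilde\nabla_ku|^2\le\Big(|\nabla u|+\sum_\alpha k_\alpha|\alpha|\,|d_\alpha u|\Big)^2\le(1+2\gamma)\,\Gamma(u).\tag{3}$$

Thus every $g$-function in the theorem is pointwise at most a constant times $Gf$. Also $g_{\widetilde D_\xi}\le g_{\widetilde\nabla_k}$, and both $G$ and $g_{\widetilde\nabla_k}$ are sublinear. After splitting $f$ into four nonnegative parts, it suffices to prove, for $f\ge0$,
$$\|Gf\|_p\le C(p,|W|)\,\|f\|_p\qquad(1<p\le2),\tag{A}$$
$$\|g_{\widetilde\nabla_k}(f)\|_p\le\sqrt{2p(1+2\gamma)}\;\|f\|_p\qquad(2<p<\infty).\tag{B}$$

Strictly positive trigonometric polynomials are dense in the nonnegative cone of $L^p(\mu)$. By Lemma 1 and Fatou's lemma, applied in $t$ and then in $x$, **it suffices to prove (A) and (B) for strictly positive $f\in\mathcal T$.**

For $f\in\mathcal T$ the sum (1) is finite. So $u$ is smooth up to $t=0$, while $\partial_tu$ and $\Gamma(u)$ decay exponentially in $t$, uniformly in $x$. In particular, $Gf$ is a bounded function.

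## 3. The convexity lemma

For real $f\in\mathcal T$ and real $h\in C^1(\mathbb T)$ we have Green's formula
$$-\int h\,Lf\,d\mu=\int\Big(\nabla_xh\cdot\nabla_xf+\sum_\alpha c_\alpha(h-s_\alpha h)(f-s_\alpha f)\Big)d\mu.\tag{4}$$
Indeed, the differential part of $Lf$ is $\delta^{-1}\operatorname{div}(\delta\nabla_xf)$, which we integrate by parts. Each reflection term is symmetrized by the substitution $x\mapsto s_\alpha x$, which preserves $c_\alpha\,d\mu$.

Both steps are valid for every $k\ge0$, because $\delta/|\sin(\langle\alpha,x\rangle/2)|$ is integrable whenever $k_\alpha>0$. This shows that the continuous function $\delta$ lies in $W^{1,1}(\mathbb T)$. Since $d_\alpha f$ is bounded, it also shows that $c_\alpha(f-s_\alpha f)\in L^1(\mu)$.

We write $B''(a)[b]$ for the Hessian quadratic form of $B$ at the point $a$, evaluated on the vector $b$.

**Lemma 2.** *Let $f,\varphi\in\mathcal T$ be real, and let $U=(u,v)=(u_f,u_\varphi)$. Let $\Omega\subset\mathbb R^2$ be an open convex set containing the closure of the range of $U$. Suppose that $B\in C^2(\Omega)$ and $\omega\in C(\Omega)$ are nonnegative and satisfy*
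$$B''(a)[(\zeta,\eta)]\ge\omega(a)\,\zeta^2\qquad(a\in\Omega,\ \zeta,\eta\in\mathbb R).$$
*Put*
$$\underline\omega(x,t)=\min_{w\in W}\int_0^1\omega\big((1-r)U(x,t)+rU(wx,t)\big)\,dr .$$
*Then $H(t)=\int B(U(x,t))\,d\mu(x)$ is nonincreasing, and*
$$\int_0^\infty\!\!\int t\,\underline\omega\,\Gamma(u)\,d\mu\,dt\le\int B(f,\varphi)\,d\mu .$$

*Proof.* Since $\partial_t^2U=-LU$,
$$H''=\int B''(U)[\partial_tU]\,d\mu-\int B'(U)\cdot LU\,d\mu .$$
Apply (4) to both components of the last integral, and use
$$(B'(a)-B'(b))\cdot(a-b)=\int_0^1B''((1-r)a+rb)[a-b]\,dr .$$
This gives
$$H''=\int\Big(B''(U)[\partial_tU]+\sum_jB''(U)[\partial_{\xi_j}U]+\sum_\alpha c_\alpha\int_0^1B''\big((1-r)U+r\,s_\alpha U\big)[U-s_\alpha U]\,dr\Big)d\mu .$$
In the definition of $\underline\omega$, take $w=1$ for the derivative terms and $w=s_\alpha$ for the reflection terms. We obtain
$$H''\ge\int\underline\omega\,\Gamma(u)\,d\mu\ge0 .$$
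Since $H'(t)\to0$ exponentially, it follows that $H'\le0$ and $\int_0^\infty tH''\,dt=H(0)-H(\infty)\le H(0)$. ∎

When $B$ depends only on its first variable, we take $\varphi=1$ and omit the second variable.

**Corollary 3.** *The operator $P_t$ preserves positivity. Consequently $\min f\le P_tf\le\max f$ for real $f\in\mathcal T$, and $|P_th|^2\le P_t(|h|^2)$ for complex $h\in\mathcal T$.*

*Proof.* Let $0\le f\in\mathcal T$, and take $B(z)=\max(-z,0)^3$ and $\omega=0$. Then $0\le H(t)\le H(0)=0$, so $P_tf\ge0$. Lemma 1 extends this to all nonnegative $f\in L^1(\mu)$. The two-sided bound follows from $P_t1=1$. For the last claim, expand $P_t(|h-c|^2)(x)\ge0$ with $c=P_th(x)$. ∎

## 4. The range $1<p\le2$

Fix a strictly positive $f\in\mathcal T$ with $\|f\|_p=1$, and let $u=u_f$. We need Hopf's maximal ergodic inequality. For completeness we include Garsia's proof [Ga].

**Lemma 4.** *The function $M(x)=\sup_{t>0}\frac1t\int_0^tu(x,\tau)\,d\tau$ satisfies $\|M\|_p\le p'$.*

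*Proof.* Fix $\varepsilon,a>0$ and $N\ge1$. Put
$$S_j=\sum_{0\le l<j}P_{l\varepsilon},\qquad M_N=\max_{1\le j\le N}\frac{S_jf}{j},\qquad b=\max_{0\le j\le N}S_j(f-a)\ge0 .$$
On the set $E=\{b>0\}=\{M_N>a\}$, positivity of $P_\varepsilon$ gives $b\le f-a+P_\varepsilon b$. Hence
$$\int_E(f-a)\,d\mu\ge\int b\,d\mu-\int P_\varepsilon b\,d\mu=0 .$$
Multiply by $a^{p-2}$ and integrate over $a>0$. This gives $\|M_N\|_p^p\le p'\int fM_N^{p-1}d\mu$, so $\|M_N\|_p\le p'$ by Hölder's inequality. Let $N\to\infty$ and then $\varepsilon\to0$, using Riemann sums and Fatou's lemma. ∎

*Proof of (A).* Let $m(x)=\max_{w\in W}\sup_{t>0}u(wx,t)$. Apply Lemma 2 with $B(z)=z^p$ and $\omega(z)=p(p-1)z^{p-2}$ on $z>0$. Since $p\le2$, we have $\underline\omega\ge p(p-1)m^{p-2}$. Therefore
$$p(p-1)\int m^{p-2}(Gf)^2\,d\mu\le1 .$$
By Hölder's inequality,
$$\|Gf\|_p^2\le\|m\|_p^{2-p}\int m^{p-2}(Gf)^2\,d\mu\le\frac{\|m\|_p^{2-p}}{p(p-1)} .$$
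On the other hand, Cauchy–Schwarz gives
$$u(x,t)=\frac1t\int_0^t\big(u+\tau\,\partial_\tau u\big)(x,\tau)\,d\tau\le M(x)+Gf(x).$$
So $\|m\|_p\le|W|^{1/p}(p'+\|Gf\|_p)$, and the finite number $Y=\|Gf\|_p$ satisfies
$$p(p-1)\,Y^2\le\big(|W|^{1/p}(p'+Y)\big)^{2-p}.$$
As $2-p<2$, this bounds $Y$ in terms of $p$ and $|W|$. ∎

## 5. The range $p>2$

Let $q=p/(p-2)>1$, the exponent conjugate to $p/2$.

**Proposition 5.** *For real $f\in\mathcal T$ and strictly positive $\varphi\in\mathcal T$,*
$$\int_0^\infty\!\!\int t\,\Gamma(u_f)\,P_t\varphi\,d\mu\,dt\le\frac p2\,\|f\|_p^2\,\|\varphi\|_q .$$

*Proof.* Consider the function $B$ of (2) on $\Omega=\mathbb R\times(0,\infty)$. Taking $\sigma=0$ shows that $B\ge0$.

*Convexity.* The $\sigma$-derivative of the expression being maximized is $z^2-\sigma^{q-2}(\sigma-y)$. The function $\sigma^{q-2}(\sigma-y)$ is negative for $0<\sigma<y$. For $\sigma\ge y$ it increases from $0$ to $\infty$, with derivative
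$$\kappa=\sigma^{q-3}\big((q-1)(\sigma-y)+y\big)>0 .$$
So the maximum is attained at a unique point $\sigma=\sigma(z,y)$, characterized by
$$\sigma^{q-2}(\sigma-y)=z^2,\qquad\sigma\ge y.\tag{5}$$
By the implicit function theorem, $\sigma$ is smooth on $\Omega$, with $\sigma_z=2z/\kappa$ and $\sigma_y=\sigma^{q-2}/\kappa$. Because $\sigma$ is a critical point, $B_z=2\sigma z$ and $B_y=\sigma^{q-1}/(q-1)$. Differentiating once more,
$$B''(z,y)[(\zeta,\eta)]=2\sigma\zeta^2+\frac{(2z\zeta+\sigma^{q-2}\eta)^2}{\kappa}\ \ge\ 2y\,\zeta^2 .$$

Since $v=P_t\varphi\ge\min\varphi>0$, Lemma 2 applies with $\omega(z,y)=2y$. Here
$$\underline\omega(x,t)=\min_{w\in W}\big(v(x,t)+v(wx,t)\big)\ge v(x,t).$$
The integral in the proposition is therefore at most $\int B(f,\varphi)\,d\mu$.

*Size.* Let $S=\|\sigma(f,\varphi)\|_q$. By Hölder's inequality,
$$\int B(f,\varphi)\,d\mu\le S\|f\|_p^2+\frac{S^{q-1}\|\varphi\|_q}{q-1}-\frac{S^q}q\le B\big(\|f\|_p,\|\varphi\|_q\big).$$
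The proposition is homogeneous in $f$ and in $\varphi$, so we may assume $\|f\|_p^2=1/q$ and $\|\varphi\|_q=2/p$. For these values (5) gives $\sigma=1$, and hence
$$B\big(\|f\|_p,\|\varphi\|_q\big)=\frac1q=\frac p2\,\|f\|_p^2\,\|\varphi\|_q .\qquad∎$$

*Proof of (B).* Let $f\in\mathcal T$ be real and $u=u_f$. The operators $\widetilde D_\xi$ and $P_t$ are diagonal in the basis $(e_\lambda)$, so componentwise
$$(\widetilde\nabla_ku)(\cdot,2t)=P_t\big[(\widetilde\nabla_ku)(\cdot,t)\big].$$
Corollary 3 then gives
$$|\widetilde\nabla_ku|^2(\cdot,2t)\le P_t\big[|\widetilde\nabla_ku|^2(\cdot,t)\big].$$
This observation goes back to [St, Ch. II]. It is also recorded in [LR], but not used there.

Let $\varphi\in\mathcal T$ be strictly positive. Substitute $2t$ for $t$, and use the symmetry of $P_t$, then (3), then Proposition 5:
$$\begin{aligned}
\int g_{\widetilde\nabla_k}(f)^2\,\varphi\,d\mu
&=4\int_0^\infty\!\!\int t\,|\widetilde\nabla_ku|^2(x,2t)\,\varphi(x)\,d\mu\,dt\\
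&\le4\int_0^\infty\!\!\int t\,|\widetilde\nabla_ku|^2(x,t)\,P_t\varphi(x)\,d\mu\,dt\\
&\le2p\,(1+2\gamma)\,\|f\|_p^2\,\|\varphi\|_q .
\end{aligned}$$
Such $\varphi$ are dense in the nonnegative cone of $L^q(\mu)$. Taking the supremum over $\|\varphi\|_q=1$ gives (B). ∎

This completes the proof of the theorem.

## 6. Consequences

The Riesz transform bound and the reverse inequality, which are inputs to part (2) in [LR], now follow from it. Let $1<p<\infty$.

**Reverse inequality.** Let $\Pi f$ be the $\mu$-average of $f$. For $f,h\in\mathcal T$, the identity $4\theta\int_0^\infty te^{-2t\sqrt\theta}dt=1$, valid for $\theta>0$, gives
$$\langle f-\Pi f,h\rangle_\mu=4\int\!\!\int_0^\infty t\,\partial_tu_f\,\overline{\partial_tu_h}\,dt\,d\mu .$$
The right side has modulus at most $4\|g_{\partial_t}(f)\|_p\|g_{\partial_t}(h)\|_{p'}$. Since $g_{\partial_t}\le g_{\widetilde\nabla_k}$, part (2) yields
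$$\|f-\Pi f\|_p\le C\|g_{\partial_t}(f)\|_p .$$
This extends to $L^p(\mu)$, because $g_{\partial_t}$ is sublinear and bounded.

**Riesz transforms.** Let $\mathcal R_j=\widetilde D_{\xi_j}(-L)^{-1/2}$ on $\mathcal T$, with $\mathcal R_j1=0$. Checking on the basis $(e_\lambda)$ shows that $\Pi\mathcal R_jf=0$ and $\partial_tP_t\mathcal R_jf=-\widetilde D_{\xi_j}P_tf$. Hence
$$\|\mathcal R_jf\|_p\le C\|g_{\widetilde D_{\xi_j}}(f)\|_p\le C'\|f\|_p .$$

**Invariant functions.** If $f$ is $W$-invariant, then so is $u=u_f$, and $\Gamma(u)=|\nabla u|^2=|\widetilde\nabla_ku|^2$. The approximating polynomials in Section 2 may be averaged over $W$. The factors $|W|^{1/p}$ and $1+2\gamma$ then disappear from Sections 4 and 5. Thus, for $W$-invariant $f\in L^p(\mu)$,
$$\|g_\nabla(f)\|_p\le C_p\|f\|_p\qquad(1<p<\infty),$$
with $C_p$ independent of the root system, its rank and the multiplicity. For real $f$ and $p>2$ one may take $C_p=\sqrt{2p}$.
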